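\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pk}{P_k^{\leqslant}}
\newcommand{\ccr}{\chi_{\mathrm{cr}}}
\newcommand{\ccov}{\chi_{\mathrm{cov}}}
\newcommand{\cdiv}{\chi_{\mathrm{div}}}
\newcommand{\bv}[1]{\mathbf{#1}}

\title{Minimum degree thresholds for tilings in edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo, Piga, Treglown and Xiang proved that minimum degree $(1/2+o(1))n$ forces a perfect tiling of an $n$-vertex edge-ordered graph with monotone paths of a fixed length, and they asked for the threshold of an arbitrary tile $F$. We determine the threshold for monotone paths exactly, for all large $n$. We also determine the threshold of every tileable edge-ordered graph $F$ up to an error of $n^{1-c}$, where $c=c(F)>0$. This is an edge-ordered analog of the K\"uhn--Osthus theorem. The constant error term of that theorem does not carry over: we show that $c$ cannot even be chosen independently of $F$. Finally, we prove that the asymptotic thresholds of tiles without isolated vertices are precisely the rational numbers in $(0,1)$.
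\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tilings with monotone paths}
In an \emph{edge-ordered graph} the edges come with a linear order, and copies of one such graph in another are required to respect the orders. The \emph{monotone path} $\Pk$ has $k$ edges, which increase from one end to the other. The search for long monotone paths in edge-ordered complete graphs goes back to Chv\'atal and Koml\'os~\cite{CK}; see~\cite{BKPSTW} for its history and for a nearly linear bound.

An \emph{$F$-tiling} in $G$ is a family of vertex-disjoint copies of $F$, and it is \emph{perfect} if no vertex of $G$ is left uncovered. For $n$ divisible by $|F|$, let $f(n,F)$ be the least integer $d$ such that all $n$-vertex edge-ordered graphs $G$ with $\delta(G)\ge d$ have a perfect $F$-tiling. This function was introduced by Araujo, Piga, Treglown and Xiang, who proved~\cite[Theorem~1.1]{APTX} that for every fixed $k$,
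\begin{equation}\label{eq:old}
f(n,\Pk)=(1/2+o(1))n.
\end{equation}
Our first result gives the exact value.

\begin{theorem}\label{thm:path}
Let $k\in\mathbb N$. For every sufficiently large $n$ divisible by $k+1$,
\[
f(n,\Pk)=\begin{cases}
n/2 &\text{if $n/(k+1)$ is even and $k$ is odd,}\\
n/2-1 &\text{if $n/(k+1)$ is even and $k$ is even,}\\
(n+k-1)/2 &\text{if $n/(k+1)$ is odd and $k$ is odd,}\\
(n+k-3)/2 &\text{if $n/(k+1)$ is odd and $k$ is even.}
\end{cases}
\]
\end{theorem}

For unordered paths, minimum degree $(n-1)/2$ is always enough, since it forces a Hamilton path. Thus, when the number of tiles is odd, the ordering raises the threshold by about $k/2$.

\subsection{Arbitrary tiles}
Following~\cite{APTX}, we call $F$ \emph{tileable} if, for some $t\in\mathbb N$, all edge-orderings of $K_t$ have a perfect $F$-tiling. The tileable graphs were characterized in~\cite{APTX}, and Question~1.2 of that paper asks for the value of $f(n,F)$. Besides monotone paths, it was answered there (at least asymptotically) for stars, the triangle and the paths with three edges. For general tileable $F$, the only bound we are aware of is
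\begin{equation}\label{eq:HS}
f(n,F)\le (1-1/T(F))n\qquad\text{for }n\ge T(F),
\end{equation}
where $T(F)$ is the least $t$ in the definition of tileability~\cite[Theorem~1.6]{APTX}.

For unordered graphs, K\"uhn and Osthus~\cite{KO} found the threshold of every tile up to an additive constant. For vertex-ordered graphs, it was found asymptotically by Balogh, Li and Treglown~\cite{BLT} and by Freschi and Treglown~\cite{FT}. We obtain the corresponding result for edge-ordered graphs. It involves a parameter $\chi^*(F)$, whose definition takes some preparation and is given in Section~\ref{sec:def}. When finite, $\chi^*(F)$ is a rational number greater than $1$, and it can be computed from $F$.

\begin{theorem}\label{thm:main}
An edge-ordered graph $F$ with at least one edge is tileable if and only if $\chi^*(F)<\infty$. In this case there is a $c>0$ such that, for all sufficiently large $n$ divisible by $|F|$,
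\[
\Big(1-\frac1{\chi^*(F)}\Big)n-2\le f(n,F)\le \Big(1-\frac1{\chi^*(F)}\Big)n+n^{1-c}.
\]
\end{theorem}

The concluding section of~\cite{APTX} also asks which minimum degree forces a tiling that misses at most $\eps n$ vertices. The next result, an analog of the tiling theorem of Koml\'os~\cite{Kom}, answers this asymptotically. The number $\mu_F(\rho)\in[0,1]$ is the least of the values of finitely many linear programs; see Definition~\ref{def:chi}.

\begin{theorem}\label{thm:almost}
Let $F$ be an edge-ordered graph with at least one edge and let $\rho\ge1$ be real. There is a $c>0$ such that the following holds for all sufficiently large $n$. Every $n$-vertex edge-ordered graph $G$ with $\delta(G)\ge(1-1/\rho)n$ has an $F$-tiling covering at least $\mu_F(\rho)n-n^{1-c}$ vertices. Moreover, some $n$-vertex edge-ordered graph $G_0$ with $\delta(G_0)\ge(1-1/\rho)n-1$ has no $F$-tiling covering more than $\mu_F(\rho)n+\rho$ vertices.
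\end{theorem}

A further question in~\cite{APTX} is which numbers occur as asymptotic thresholds of tiles without isolated vertices. The values $1/2$ and $2/3$ were exhibited there, and it was left open whether there are infinitely many. We answer this question completely. The same examples show that the error term in Theorem~\ref{thm:main} has the right form.

\begin{theorem}\label{thm:values}
Let $\alpha$ be a real number.
\begin{enumerate}
\item[(a)] There is a tileable $F$ without isolated vertices such that $f(n,F)=(\alpha+o(1))n$ if and only if $\alpha$ is rational and $0<\alpha<1$.
\item[(b)] If $\alpha\in[1/2,1)$ is rational and $\eps>0$, then $F$ can be chosen to be connected and bipartite, and to satisfy $f(n,F)\ge\alpha n+n^{1-\eps}$ for all sufficiently large $n$ divisible by $|F|$.
\end{enumerate}
\end{theorem}

The parameter $\chi^*$ measures three obstructions to a perfect tiling: space, divisibility and covering. These are familiar from the work of Keevash and Mycroft~\cite{KM} and of Freschi and Treglown~\cite{FT}, and Lang~\cite{Lang} has shown in a very general setting that they are asymptotically the only obstructions. Our task is to evaluate them for edge-ordered graphs, and to do so with polynomial error terms. It turns out that the asymptotically extremal examples can always be taken to be highly structured orderings of complete multipartite graphs, or of two disjoint cliques.

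In Section~\ref{sec:def} we define $\chi^*$ and describe the extremal examples. Theorems~\ref{thm:main} and~\ref{thm:almost} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:values} in Section~\ref{sec:values}, and Theorem~\ref{thm:path} in Section~\ref{sec:path}. Section~\ref{sec:conc} contains some open problems.

\subsection*{Notation}
From now on $F$ is an edge-ordered graph with at least one edge, and $f:=|F|$ is its number of vertices. We write $G\setminus U$ for $G[V(G)\setminus U]$. The standard basis vectors are $\bv e_1,\bv e_2,\dots$, and inequalities between vectors are coordinatewise. For a function $\omega$ on vertices, $\omega(U)$ denotes $\sum_{v\in U}\omega(v)$.

\section{The parameter $\chi^*$ and the extremal examples}\label{sec:def}

\subsection{Canonical orderings of multipartite graphs}
Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer~\cite{GMNPTV} used canonical orderings of complete multipartite graphs to study Tur\'an problems. We combine their notion with the special vertices of~\cite{APTX}.

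\begin{definition}\label{def:can}
Let $H$ be a (possibly infinite) edge-ordered graph whose vertex set is partitioned into independent sets $X,V_1,\dots,V_q$, where each $V_i$ is linearly ordered. We call $V_1,\dots,V_q$ the \emph{parts}, and the vertices in $X$ \emph{special}. The \emph{index vector} of a finite set $S$ is $(|S\cap V_1|,\dots,|S\cap V_q|)$.

We say that $H$ is \emph{canonical} if the following holds whenever finite sets $S,S'\subseteq V(H)\setminus X$ have the same index vector: the bijection that fixes $X$ pointwise and maps each $S\cap V_i$ increasingly onto $S'\cap V_i$ is an isomorphism between the edge-ordered graphs $H[S\cup X]$ and $H[S'\cup X]$.
\end{definition}

\begin{definition}
A \emph{$q$-pattern} is a canonical complete $q$-partite graph without special vertices, each of whose parts is ordered like $\mathbb Z$. A \emph{rooted $q$-pattern} is a canonical graph consisting of a $q$-pattern and one special vertex, whose neighborhood is $V_1\cup\dots\cup V_{q-1}$.
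\end{definition}

\begin{fact}\label{fact:can}
\leavevmode
\begin{enumerate}
\item[(a)] For all $q,t$ there is a $T$ such that every edge-ordered graph partitioned as in Definition~\ref{def:can}, with $|X|\le2$ and with parts of size $T$, can be made canonical by shrinking each part to $t$ vertices.
\item[(b)] A finite canonical graph whose parts have size at least $3$ extends, uniquely up to isomorphism, to a canonical graph whose parts are ordered like $\mathbb Z$. In particular, there are finitely many $q$-patterns and rooted $q$-patterns for each $q$.
\item[(c)] After possibly swapping the parts and reversing their orders, the parts of a $2$-pattern are $\{u_i:i\in\mathbb Z\}$ and $\{w_j:j\in\mathbb Z\}$, and the edges $u_iw_j$ are ordered lexicographically by $(i,j)$.
\end{enumerate}
\end{fact}

In the situation of (c), we call the vertices $u_i$ \emph{major} and the vertices $w_j$ \emph{minor}.

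\begin{proof}
For (a), consider each vector in $\{0,\dots,t\}^q$ in turn. Color the sets $S$ having this index vector by the edge-ordered graph $H[S\cup X]$, with the vertices of $S$ labeled by part and by position in $S$. Then apply the product Ramsey theorem (see~\cite{GRS}).

For (b), note that two edges have at most two vertices in each part, so canonicity dictates how they compare. Three edges have at most three vertices in each part, so the resulting relation is transitive.

For (c), reverse the parts if necessary so that $u_iw_j$ increases in each index. It remains to compare $u_iw_j$ with $u_{i'}w_{j'}$ when $i<i'$ and $j>j'$. All these comparisons agree, and the two outcomes give the two lexicographic orders.
\end{proof}

\subsection{The definition of $\chi^*$}
For a $q$-pattern $\Pi$, let $I(F,\Pi)$ be the set of index vectors of copies of $F$ in $\Pi$. Let $C(F,\Pi)$ be the convex cone and $\Lambda(F,\Pi)$ the additive group generated by $I(F,\Pi)$; both are $\{\bv 0\}$ if there is no copy. We call $\Pi$ \emph{$F$-complete} if $I(F,\Pi)\neq\emptyset$ and $\bv e_i-\bv e_j\in\Lambda(F,\Pi)$ for all $i,j\in[q]$. For real $\rho\ge1$ and $q=\lceil\rho\rceil$, put
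\[
\bv s(\rho):=(1,\dots,1,\rho-q+1)\in\mathbb R^q .
\]
Its coordinates lie in $(0,1]$ and sum to $\rho$. Finally, call $A\subseteq V(F)$ \emph{initial} if no edge joins $A$ to $V(F)\setminus A$ and all edges of $F[A]$ are smaller than all edges of $F\setminus A$. Both $\emptyset$ and $V(F)$ are initial. Let $g(F)$ be the greatest common divisor of the sizes of the initial sets.

\begin{definition}\label{def:chi}
For $\rho\ge1$ and $q=\lceil\rho\rceil$, let
\[
\mu_F(\rho):=\min_{\Pi}\ \max\Big\{\frac{y_1+\dots+y_q}{\rho}:\ \bv y\in C(F,\Pi),\ \bv y\le\bv s(\rho)\Big\},
\]
where $\Pi$ ranges over the $q$-patterns. We define three parameters, each possibly infinite.
\begin{itemize}
\item $\ccr(F)$ is the infimum of all $\rho$ with $\mu_F(\rho)=1$, that is, with $\bv s(\rho)\in C(F,\Pi)$ for every $\lceil\rho\rceil$-pattern $\Pi$.
\item $\cdiv(F)$ is the supremum of all $q$ such that some $q$-pattern is not $F$-complete.
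\item $\ccov(F)$ is the supremum of all $q$ such that the special vertex of some rooted $q$-pattern lies in no copy of $F$.
\end{itemize}
Then
\[
\chi^*(F):=\begin{cases}\max\{\ccr(F),\cdiv(F),\ccov(F)\}&\text{if }g(F)=1,\\
\max\{\ccr(F),\cdiv(F),\ccov(F),2\}&\text{if }g(F)>1.\end{cases}
\]
\end{definition}

Since $F$ has an edge, we have $\cdiv(F),\ccov(F)\ge1$ and $\mu_F(1)=0$.

\begin{proposition}\label{prop:rat}
If $\chi^*(F)<\infty$, then $\mu_F(\ccr(F))=1$, and $\chi^*(F)$ is a rational number greater than $1$ that can be computed from $F$.
\end{proposition}

\begin{proof}
For $q\ge2$, let $R_q$ be the set of $\rho\in[q-1,q]$ such that $(1,\dots,1,\rho-q+1)$ lies in $C(F,\Pi)$ for all $q$-patterns $\Pi$. These are finitely many rational polyhedral cones, so $R_q$ is empty or a closed interval with rational endpoints. Take the least $q$ with $R_q\ne\emptyset$. Every $(q-1)$-pattern extends to a $q$-pattern: add a part with arbitrarily ordered edges and use Fact~\ref{fact:can}(a) and~(b). So $q-1\in R_q$ would give $\mu_F(q-1)=1$, contradicting the choice of $q$ or the equality $\mu_F(1)=0$. Hence $\ccr(F)=\min R_q>q-1$, and this value can be found by linear programming.

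If all $q$-patterns are $F$-complete, then $q\geq2$, and so all $(q+1)$-patterns are $F$-complete. Also, every rooted $(q+1)$-pattern contains a rooted $q$-pattern with the same special vertex. Therefore $\cdiv(F)$ and $\ccov(F)$ can be found by testing $q=1,2,\dots$ until the defining property first fails.
\end{proof}

\subsection{Extremal examples}

\begin{proposition}\label{prop:lower}
Let $\rho$ be a real number with $1<\rho\le\chi^*(F)$. For all sufficiently large $n$ divisible by $f$, some $n$-vertex edge-ordered graph $G$ with $\delta(G)\ge(1-1/\rho)n-2$ has no perfect $F$-tiling.
\end{proposition}

\begin{proof}
Suppose that $\rho\le\ccr(F)$. Put $a:=\lfloor n/\rho\rfloor+1$. As $1\le n/a<\ccr(F)$, there is a pattern $\Pi$ with $\bv s(n/a)\notin C(F,\Pi)$. Let $G$ be an induced subgraph of $\Pi$ with index vector $a\,\bv s(n/a)$. It has no perfect $F$-tiling, and $\delta(G)=n-a$.

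Suppose that $\rho\le\cdiv(F)$. For some $q\ge\rho$ there is a $q$-pattern $\Pi$ that is not $F$-complete. Let $\bv v\in\mathbb Z^q$ have sum $n$ and coordinates as equal as possible. At least one of the vectors $\bv v$ and $\bv v+\bv e_i-\bv e_j$ lies outside $\Lambda(F,\Pi)$. Let $G$ be an induced subgraph of $\Pi$ with this index vector.

Suppose that $\rho\le\ccov(F)$. For some $q\ge\rho$ there is a rooted $q$-pattern whose special vertex $x$ lies in no copy of $F$. This is a complete $q$-partite graph with classes $V_1,\dots,V_{q-1},V_q\cup\{x\}$. Let $G$ be an induced $n$-vertex subgraph that contains $x$ and has classes as equal as possible.

In the remaining case, $\rho\le2$ and $g(F)>1$. Let $G$ consist of two disjoint cliques, with all edges of the first smaller than all edges of the second. Choose the order of the first clique from $\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ so that $g(F)$ does not divide it. Every copy of $F$ meets the first clique in an initial set, so there is no perfect $F$-tiling.
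\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:almost}}\label{sec:main}

We use the absorbing method. Both the absorber and the almost perfect tiling are built from canonical subgraphs of bounded size, which the next lemma supplies. For disjoint sets $X,V_1,\dots,V_p\subseteq V(G)$, let $G[X;V_1,\dots,V_p]$ be the subgraph on their union formed by the edges that join two different sets.

\begin{lemma}\label{lem:sat}
For all $p,t\in\mathbb N$ there is a $C$ such that the following holds whenever $0<\gamma\le1/2$ and $n\ge\gamma^{-C}$. Let $G$ be an $n$-vertex edge-ordered graph, let $X$ be a set of at most two vertices, and let $J$ be a set of at most $\gamma^Cn^2$ pairs of vertices. If $\mathcal K\subseteq V(G)^p$ and $|\mathcal K|\ge\gamma n^p$, then there are disjoint $t$-sets $V_1,\dots,V_p\subseteq V(G)\setminus X$ such that $V_1\times\dots\times V_p\subseteq\mathcal K$, their union contains no pair from $J$, and $G[X;V_1,\dots,V_p]$ is canonical.
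\end{lemma}

\begin{proof}
Take $T$ from Fact~\ref{fact:can}(a). Call an array $(v_{ij})_{i\in[p],j\in[T]}$ of vertices \emph{full} if $(v_{1j_1},\dots,v_{pj_p})\in\mathcal K$ for all $j_1,\dots,j_p$. By $p$ applications of Jensen's inequality, as in~\cite{Erd}, at least $\gamma^{T^p}n^{pT}$ arrays are full. At most $4(pT)^2\gamma^Cn^{pT}$ arrays contain a repeated vertex, a vertex of $X$ or a pair from $J$. For large $C$, some full array therefore contains none of these. Apply Fact~\ref{fact:can}(a) to its rows.
\end{proof}

\subsection{Absorbers}
The following is a variant of the reachability notion of Lo and Markstr\"om~\cite{LM}.

\begin{definition}
A \emph{connector} for distinct vertices $x,y$ of $G$ is a set $S\subseteq V(G)\setminus\{x,y\}$ such that $G[S\cup\{x\}]$ and $G[S\cup\{y\}]$ both have perfect $F$-tilings. We call $G$ \emph{$(\beta,\ell)$-linked} if, for every set $Z$ of at most $\beta|G|$ vertices, any two vertices of $G$ have a connector of size at most $\ell$ that is disjoint from $Z$.
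\end{definition}

We obtain connectors from relations between index vectors, in the spirit of Han's lattice-based absorption~\cite{Han}.

\begin{lemma}\label{lem:link}
Suppose that $\rho:=\chi^*(F)<\infty$. There are $\ell\in\mathbb N$ and $c_1>0$ such that, for large $n$ and $n^{-c_1}\le\eta<1$, every $n$-vertex edge-ordered graph $G$ with $\delta(G)\ge(1-1/\rho+\eta)n$ is $(\eta/2,\ell)$-linked.
\end{lemma}

\begin{proof}
Let $q:=\lfloor\rho\rfloor+1\ge2$. Then every $q$-pattern is $F$-complete, and the special vertex of every rooted $q$-pattern lies in a copy of $F$. Also, any $q-1$ or fewer vertices of $G$ have at least $\eta n$ common neighbors.

Fix $x,y$ and a set $Z$ with $|Z|\le\eta n/2$. Let $\mathcal K$ consist of the tuples $(v_1,\dots,v_q,v_1',\dots,v_q')$ of vertices outside $Z$ such that $v_1\dots v_q$ and $v_1'\dots v_q'$ are $q$-cliques, $v_1,\dots,v_{q-1}\in N(x)$ and $v_1',\dots,v_{q-1}'\in N(y)$. If $q\ge3$, we also require that $v_1'=v_1$, and we count this vertex as one coordinate. Let $p$ be the number of coordinates. When the coordinates are chosen in turn, each must be a common neighbor of at most $q-1$ given vertices. Hence $|\mathcal K|\ge(\eta/2)^pn^p$.

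Let $t\ge\max\{f,3\}$ be a constant, specified below. If $c_1$ is small, Lemma~\ref{lem:sat} gives a canonical subgraph $H$ with special vertices $x,y$ and with parts $V_i,V_i'$ of size $t$. Let $I\subseteq\mathbb Z^p$ be the set of index vectors of copies of $F$ in $H\setminus\{x,y\}$, and let $\Lambda$ be the group it generates.

We claim that $\Lambda$ contains every integer vector with coordinate sum $0$. By Fact~\ref{fact:can}(b), the parts $V_1,\dots,V_q$ determine a $q$-pattern, as do $V_1',\dots,V_q'$. With the obvious notation, $\Lambda$ thus contains all $\bv e_i-\bv e_j$ and all $\bv e_i'-\bv e_j'$. If $q\ge3$, then $\bv e_1=\bv e_1'$ and the claim follows. Suppose that $q=2$. By canonicity, all comparisons between a $V_1V_2$-edge and a $V_1'V_2'$-edge agree; say the former is smaller. For each initial set $A$, we obtain a copy of $F$ by embedding $F[A]$ in $V_1\cup V_2$ and $F\setminus A$ in $V_1'\cup V_2'$. So $|A|\bv e_1+(f-|A|)\bv e_1'\in\Lambda$. Subtracting the vector for $A=\emptyset$ gives $|A|(\bv e_1-\bv e_1')\in\Lambda$. As $\rho<2$, we have $g(F)=1$, and so $\bv e_1-\bv e_1'\in\Lambda$. This proves the claim.

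Ignoring any edges from $x$ to $V_q$, the vertex $x$ and the parts $V_1,\dots,V_q$ determine a rooted $q$-pattern. Hence $x$ forms a copy of $F$ with some $f-1$ non-special vertices; let $\bv u$ be their index vector. Define $\bv u'$ for $y$ in the same way. Since $\bv u-\bv u'\in\Lambda$, there are sums $\bv z,\bv z'$ of elements of $I$ with $\bv u+\bv z=\bv u'+\bv z'$. The number of possible triples $(I,\bv u,\bv u')$ is bounded in terms of $f$ and $p$. So we may assume that $\bv u+\bv z$ has coordinate sum at most some $\ell=\ell(f,p)$, and we take $t\ge\ell$. By canonicity, any set of non-special vertices of $H$ with index vector $\bv u+\bv z$ is a connector for $x$ and $y$.
\end{proof}

To pass from connectors to an absorber, we follow Nenadov and Pehova~\cite{NP}. We include the argument because we need the dependence on $\beta$ to be polynomial. It rests on the following result of Montgomery~\cite{Mon}; see also~\cite[Lemma~2.3]{NP}.

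\begin{lemma}[\cite{Mon}]\label{lem:template}
For all large $m$ there is a bipartite graph of maximum degree at most $100$ with classes $X\cup Y$ and $\mathcal Z$, where $X,Y$ are disjoint, $|X|=|Y|=2m$ and $|\mathcal Z|=3m$, such that for each $m$-set $X'\subseteq X$ there is a perfect matching between $X'\cup Y$ and $\mathcal Z$.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Given $F$ and $\ell$, there is a $C$ such that the following holds for large $n$ and $n^{-1/(2f)}\le\beta\le1/2$. Every $(\beta,\ell)$-linked $n$-vertex edge-ordered graph $G$ has a set $M$ of at most $\beta n$ vertices such that $G[M\cup W]$ has a perfect $F$-tiling whenever $W\subseteq V(G)\setminus M$, $|W|\le\beta^fn/C$ and $f$ divides $|W|$.
\end{lemma}

\begin{proof}
Put $C_0:=1000f^2(\ell+1)$, $C:=fC_0^f$, $p:=\beta/C_0$ and $m:=f\lceil pn\rceil$. As $G$ is linked, each vertex $v$ lies in a copy of $F$ whose other vertices avoid any given set of at most $\beta n$ vertices. So there are $\lfloor\beta n/f\rfloor$ disjoint $(f-1)$-sets that each form a copy of $F$ with $v$. Select vertices independently with probability $p$. By Chernoff's inequality, we obtain a set $R$ with $|R|\le2pn$ that contains at least $p^fn$ of these $(f-1)$-sets for every $v$.

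The construction below uses at most $310f(\ell+1)m\le\beta n$ vertices in all, so its choices can be made greedily. Choose $2m/f$ disjoint copies of $F$ whose union $X$ contains $R$. From unused vertices, choose a $2m$-set $Y$ and a family $\mathcal Z$ of $3m$ disjoint $(f-1)$-sets. Place the graph from Lemma~\ref{lem:template} on $X\cup Y$ and $\mathcal Z$. Each of its edges $e$ determines an $f$-set $Q_e=\{x_1,\dots,x_f\}\subseteq V(G)$. From unused vertices, choose a copy of $F$ on $\{y_1,\dots,y_f\}$ and disjoint connectors $S_i$ for $x_i,y_i$, each of size at most $\ell$. Put $A_e:=\bigcup_i(S_i\cup\{y_i\})$. Both $G[A_e]$ and $G[A_e\cup Q_e]$ have perfect $F$-tilings. Let $M$ be the union of $X$, $Y$, the members of $\mathcal Z$ and the sets $A_e$.

Given $W$, greedily cover its vertices by disjoint copies of $F$, each with $f-1$ vertices in $R$. This is possible as $(f-1)|W|<p^fn$. Since $p^fn\le m/f$, at least $m/f$ of the copies forming $X$ are untouched. Add $(m-(f-1)|W|)/f$ of them to the tiling, so that exactly an $m$-set $X'\subseteq X$ remains. Take a perfect matching between $X'\cup Y$ and $\mathcal Z$. Tile $A_e\cup Q_e$ for each edge $e$ of this matching, and tile $A_e$ for each other edge $e$.
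\end{proof}

\subsection{Almost perfect tilings}
A hypergraph is \emph{linear} if any two edges share at most one vertex. We need a special case of a theorem of Molloy and Reed~\cite{MR}; see also~\cite[Theorem~2.1]{EGJ}.

\begin{theorem}[\cite{MR}]\label{thm:MR}
Let $f\ge2$ and let $\Delta$ be large. The edges of any linear $f$-uniform hypergraph of maximum degree at most $\Delta$ can be partitioned into at most $\Delta+\Delta^{1-1/(2f)}$ matchings.
\end{theorem}

Together with the multiplicative weights method (see~\cite{AHK}), this reduces the search for a large tiling to the search for a single light copy of $F$.

\begin{lemma}\label{lem:round}
Given $F$, there is a $c_2>0$ such that the following holds for large $n$ and all $0<\mu\le1$. Let $G$ be an $n$-vertex edge-ordered graph. Suppose that for every $\omega:V(G)\to(0,\infty)$ and every set $J$ of at most $n^{3/2}$ pairs of vertices, there is a copy of $F$ whose vertex set $S$ contains no pair from $J$ and satisfies
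\[
\frac{\omega(S)}{f}\le\frac{\omega(V(G))}{\mu n}.
\]
Then $G$ has an $F$-tiling covering at least $\mu n-n^{1-c_2}$ vertices.
\end{lemma}

\begin{proof}
Put $\lambda:=n^{-1/10}$, $m:=\lceil n^{4/3}\rceil$ and $D:=fm/n$. We build a linear $f$-uniform hypergraph $\mathcal H$ on $V(G)$ in $m$ steps. At each step let $\omega(v):=(1+\lambda)^{d_{\mathcal H}(v)}$, let $J$ be the set of pairs already contained in an edge of $\mathcal H$, and add the set $S$ given by the hypothesis. Each step multiplies the total weight by at most $1+\lambda f/(\mu n)$. So at the end $(1+\lambda)^{\Delta(\mathcal H)}\le n\exp(\lambda D/\mu)$. Since $\ln(1+\lambda)\ge\lambda/(1+\lambda)$, we get
\[
\Delta(\mathcal H)\le(1+\lambda)\Big(\frac D\mu+\frac{\ln n}\lambda\Big)\le(1+2\lambda)\frac D\mu=:\Delta .
\]
Note that $\Delta\ge n^{1/3}$. By Theorem~\ref{thm:MR}, some matching in $\mathcal H$ covers at least
\[
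\frac{fm}{(1+\Delta^{-1/(2f)})\Delta}\ge\big(1-2\lambda-n^{-1/(6f)}\big)\mu n
\]
vertices.
\end{proof}

To find a light copy, we choose cliques greedily among light vertices. Arguments of this kind are used for fractional matchings in~\cite{KM}. Given weights $\omega$ on the vertices of an $n$-vertex graph $G$, list the vertices in order of nondecreasing weight. For $0<\tau\le1$, let $U(\tau)$ consist of the first $\lceil\tau n\rceil$ vertices, and let $\bar\omega(\tau)$ be the largest weight in $U(\tau)$. Then $\bar\omega$ is nondecreasing and
\begin{equation}\label{eq:int}
\frac{\omega(V(G))}n=\int_0^1\bar\omega(\tau)\,d\tau .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Write $q:=\lceil\rho\rceil$, $\bv s=(s_1,\dots,s_q):=\bv s(\rho)$ and $\mu:=\mu_F(\rho)$. For the second statement, put $a:=\lceil n/\rho\rceil$ and take a pattern attaining the minimum in the definition of $\mu$. Let $G_0$ be an induced subgraph with index vector $(a,\dots,a,n-(q-1)a)\le a\bv s$. Then $\delta(G_0)\ge n-a$, and an $F$-tiling in $G_0$ covers at most $a\rho\mu\le\mu n+\rho$ vertices.

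For the first statement we may assume that $\mu>0$. Take $C$ from Lemma~\ref{lem:sat} for $p=q$ and $t=\max\{f,3\}$, and put $\gamma:=n^{-1/(2qC)}$. Let $\omega$ and $J$ be as in Lemma~\ref{lem:round}. For $i\in[q]$, put $\tau_i:=(i-1)/\rho+\gamma$ and $z_i:=\bar\omega(\tau_i)$, and write $\bv z:=(z_1,\dots,z_q)$. By~\eqref{eq:int},
\begin{equation}\label{eq:avg}
\frac{\omega(V(G))}{n}\ge\sum_{i<q}\frac{z_i}\rho+\Big(\frac{s_q}\rho-\gamma\Big)z_q\ge\Big(1-\frac{\gamma\rho}{s_q}\Big)\frac{\bv s\cdot\bv z}{\rho}.
\end{equation}

Every neighborhood misses at most $n/\rho$ vertices, so any $i-1$ vertices have at least $\gamma n$ common neighbors in $U(\tau_i)$. Hence at least $\gamma^qn^q$ tuples in $U(\tau_1)\times\dots\times U(\tau_q)$ form cliques. Lemma~\ref{lem:sat} gives a canonical complete $q$-partite subgraph $H$ with parts $V_i\subseteq U(\tau_i)$ of size $t$, whose union contains no pair from $J$. Let $\Pi$ be the pattern extending $H$.

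Choose $\bv y\in C(F,\Pi)$ with $\bv y\le\bv s$ and with coordinate sum at least $\mu\rho$. It is a nonnegative combination of vectors in $I(F,\Pi)$ whose coefficients sum to at least $\mu\rho/f$. So some $\bv v\in I(F,\Pi)$ satisfies $\bv v\cdot\bv z\le f(\bv s\cdot\bv z)/(\mu\rho)$. A copy of $F$ in $H$ with index vector $\bv v$ has weight at most $\bv v\cdot\bv z$. By~\eqref{eq:avg}, Lemma~\ref{lem:round} applies with $(1-\gamma\rho/s_q)\mu$ in place of $\mu$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $F$ is tileable, then Proposition~\ref{prop:lower} and~\eqref{eq:HS} show that $\chi^*(F)<\infty$. Now suppose that $\rho:=\chi^*(F)<\infty$. The lower bound follows from Proposition~\ref{prop:lower}.

Let $c>0$ be small, let $n$ be a large multiple of $f$, and put $\eta:=n^{-c}$. Let $G$ have $n$ vertices and $\delta(G)\ge(1-1/\rho+\eta)n$. By Lemma~\ref{lem:link}, we may apply Lemma~\ref{lem:abs} with $\beta=\eta/2$ to obtain a set $M$. Its size is divisible by $f$, since we may take $W=\emptyset$. We have
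\[
\delta(G\setminus M)\ge(1-1/\rho)n\ge(1-1/\ccr(F))\,|G\setminus M|.
\]
By Proposition~\ref{prop:rat} and Theorem~\ref{thm:almost}, some $F$-tiling of $G\setminus M$ misses a set $W$ of at most $n^{1-c'}$ vertices, where $c'>0$ depends only on $F$. If $c<c'/f$, then $G[M\cup W]$ has a perfect $F$-tiling, and hence so does $G$. In particular, $F$ is tileable. Decreasing $c$ to allow for rounding gives the upper bound.\qed

\section{Proof of Theorem~\ref{thm:values}}\label{sec:values}

The `only if' part of (a) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:rat}. For the rest we compute $\chi^*$ for two families of graphs.

\subsection{Thresholds below $1/2$}
Write $\alpha=a/(a+b)$ with integers $b>a\ge4$. Let $F$ be a disjoint union of stars $S_1,\dots,S_a$, each with at least one edge and with $b$ edges in total, where $S_1$ and $S_a$ have one edge and $S_2$ has two. Let the edges of $S_i$ be smaller than those of $S_j$ whenever $i<j$. There are initial sets of sizes $2$ and $5$, so $g(F)=1$.

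In a $2$-pattern we can embed the stars one after another, using increasing major vertices, and put the center of each star in whichever part we like. Switching the center of $S_2$ changes the index vector by $\pm(\bv e_1-\bv e_2)$, so $\cdiv(F)=1$. The index vector $(b,a)$ always occurs, and every copy of $F$ has at least $a$ vertices in each part. Hence $\ccr(F)=1+a/b$.

In a rooted $2$-pattern with special vertex $x$, fix $v\in V_1$ and delete the vertices of $V_1$ that precede $v$. By canonicity, $xv$ is smaller than all remaining edges disjoint from it, or larger than all of them. So it can play the role of $S_1$ or of $S_a$, and $\ccov(F)=1$. Therefore $1-1/\chi^*(F)=\alpha$, and Theorem~\ref{thm:main} applies.

\subsection{Thresholds of at least $1/2$}
Fix an integer $m>\max\{4,4/\eps\}$, and write $\alpha=b/(a+b)$ with integers $b\ge a\ge m+4$. Put $\rho:=(a+b)/a\ge2$. Let $F$ be the subgraph of the lexicographic $2$-pattern with vertices $u_0,\dots,u_{a-1},w_0,\dots,w_{b-1}$ and edges
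\[
u_0w_1,\qquad u_iw_j\quad(1\le i\le a-2,\ 1\le j\le b-1),\qquad u_{a-1}w_0,\qquad u_{a-1}w_1 .
\]
This graph is connected and bipartite.

\begin{claim}\label{cl:minor}
Suppose that a canonical graph consists of a $2$-pattern and a special vertex $x$ adjacent to all minor vertices. Then some copy of $F$ consists of $x$, $a-1$ major vertices and $b$ minor vertices.
\end{claim}

\begin{proof}
Either $xw_j<u_iw_j$ for all $i,j$, or the reverse holds for all $i,j$. In the first case $xw_j<u_{i-1}w_j<u_iw_{j'}$ for all $i,j,j'$, so we may replace $u_0$ by $x$. In the second case, each edge $xw_j$ is similarly larger than all edges of the pattern. The sequence $(xw_j)_j$ is monotone. We replace $u_{a-1}$ by $x$ and, if this sequence is decreasing, we also replace $w_0$ by $w_b$.
\end{proof}

We first show that $\chi^*(F)\le\rho$. For $q\ge3$, the special vertex of a rooted $q$-pattern is adjacent to both $V_1$ and $V_2$. So $\ccov(F)\le2$ by Claim~\ref{cl:minor}.

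Next, take three parts $V_i,V_j,V_l$ of a pattern $\Pi$, where $V_i$ is the major part of the pair $V_i,V_j$. Then $a\bv e_i+b\bv e_j\in I(F,\Pi)$. Claim~\ref{cl:minor} with $x\in V_l$ gives $(a-1)\bv e_i+b\bv e_j+\bv e_l\in I(F,\Pi)$, so $\bv e_l-\bv e_i\in\Lambda(F,\Pi)$. Thus, among any three basis vectors, each is congruent to one of the other two modulo $\Lambda(F,\Pi)$. It follows that all three are congruent, and so $\cdiv(F)\le2$.

Now let $\Pi$ be a $\lceil\rho\rceil$-pattern, and suppose that $\bv z\cdot\bv v\ge0$ for all $\bv v\in I(F,\Pi)$. For all $i\neq j$ we have $az_i+bz_j\ge0$ or $bz_i+az_j\ge0$. If some $z_i$ is negative, scale so that $z_i=-1$. Then $z_j\ge a/b$ for all $j\ne i$, and hence $\bv z\cdot\bv s(\rho)\ge-1+(\rho-1)a/b=0$. If no $z_i$ is negative, then $\bv z\cdot\bv s(\rho)\ge0$ trivially. By Farkas' lemma, $\bv s(\rho)\in C(F,\Pi)$, so $\ccr(F)\le\rho$. Theorem~\ref{thm:main} now shows that $F$ is tileable and that $f(n,F)\le(\alpha+o(1))n$.

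It remains to prove that $f(n,F)\ge\alpha n+n^{1-\eps}$. Partition $n$ vertices into sets $A,B$ with $N:=|A|=an/(a+b)+1$. The binomial random graph on $A$ with edge probability $N^{-3/m}$ shows that there is a $K_{m,m}$-free graph $H$ on $A$ with $\delta(H)\ge N^{1-3/m}/2$. Let $G$ consist of $H$ and all edges meeting $B$. Then $\delta(G)\ge|B|+\delta(H)\ge\alpha n+n^{1-\eps}$. Order $E(G)$ as follows: first the edges of $H$; then, for each $v\in A$ in turn, all edges from $v$ to $B$; and last the edges inside $B$.

Consider a copy of $F$ in $G$. Its edges in $H$ form an initial segment of $E(F)$ that contains no $K_{m,m}$. So no edge at a vertex $u_i$ with $i>m$ lies in $H$. Suppose that $w_j\in A$ for some $j\ge1$. Then $u_{m+1}w_j$ and $u_{m+2}w_j$ both join $w_j$ to $B$, so every edge between them in the order of $G$ contains $w_j$. This is false in $F$. Hence $w_1,\dots,w_{b-1}\in B$. The edge $u_{a-1}w_0$ also has an end in $B$. Thus every copy of $F$ has at least $b$ vertices in $B$. As $|B|<bn/(a+b)$, there is no perfect $F$-tiling.\qed

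\section{Proof of Theorem~\ref{thm:path}}\label{sec:path}

Write $P:=\Pk$ and $r:=k+1$, and let $n$ be a large multiple of $r$. Let $d$ be the value claimed in Theorem~\ref{thm:path}. Note that $d\ge n/2-1$, and that $d\ge n/2$ if $k$ is odd.

\subsection{Extremal examples}
We construct graphs of minimum degree $d-1$ with no perfect $P$-tiling. If $n/r$ is even, take any edge-ordering of $K_{n/2-1,n/2+1}$ when $k$ is odd, and of two disjoint cliques of orders $n/2-1$ and $n/2+1$ when $k$ is even.

Suppose that $n/r$ is odd. Partition the vertices into sets $A,B,W_1,W_2$ with
\[
|A|=(n-r)/2+1\qquad\text{and}\qquad|W_1|=|W_2|=\lfloor(k-1)/2\rfloor .
\]
Put $W:=W_1\cup W_2$. Then $|W|\le r-2$ and $|B|\ge|A|$. Make $A$ and $B$ cliques, and join $W$ completely to $A\cup B$. The minimum degree is $|A|-1+|W|=d-1$. Call the $W_1A$-edges and $W_2B$-edges \emph{low}, and the $W_1B$-edges and $W_2A$-edges \emph{high}. Put the low edges first, the clique edges next, and the high edges last.

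A monotone path that meets both $A$ and $B$ has a subpath $awb$ with $a\in A$, $b\in B$ and $w\in W_i$ for some $i$. One of these two edges is low and the other is high. So the path consists of a path of low edges and a path of high edges, both starting at $w$. Every edge of either path has an end in $W_i$, so the total length is at most $2|W_i|<k$. Hence no copy of $P$ meets both $A$ and $B$. In a perfect $P$-tiling, the copies meeting $A$ would therefore cover between $|A|$ and $|A|+|W|$ vertices. But $|A|\equiv1\pmod r$, so this range contains no multiple of $r$.

\subsection{The non-extremal case}
The following observation lets us cover prescribed vertices.

\begin{fact}\label{fact:path}
There is a $K=K(k)\ge r+1$ such that the following hold.
\begin{enumerate}
\item[(a)] Every canonical $K_{t,t}$ with $t\ge3$ has a monotone Hamilton path. Every edge-ordered $K_{K,K}$ has a monotone path of length $2k$ whose middle vertex lies in a prescribed part.
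\item[(b)] Let $v$ be the middle vertex of a monotone path $Q$ of length $2k$, and let $x\notin V(Q)$ be a neighbor of $v$. Then $xv$ and some $k-1$ edges of $Q$ form a copy of $P$ with $x$ as an end.
\end{enumerate}
\end{fact}

\begin{proof}
In the notation of Fact~\ref{fact:can}(c), the path $u_1w_1u_2w_2\dots$ is monotone. Together with Fact~\ref{fact:can}(a), this gives (a). For (b), let $e^-<e^+$ be the edges of $Q$ at $v$. Then $xv<e^+$ or $xv>e^-$, and we follow $Q$ from $v$ in the corresponding direction.
\end{proof}

Choose $\gamma>0$ sufficiently small in terms of $k$, and put $\eps:=40\gamma$. For the rest of the section, $G$ is an $n$-vertex edge-ordered graph with $\delta(G)\ge d$. We single out two extremal situations.
\begin{enumerate}
\item[(E1)] There are disjoint sets $A,B$, each of size at least $(1/2-\eps)n$, such that every vertex in either set has at most $\eps n$ non-neighbors in its own set.
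\item[(E2)] The number $k$ is odd, and some set of at least $(1/2-\eps)n$ vertices spans at most $\eps n^2$ edges.
\end{enumerate}

\begin{lemma}\label{lem:nonext}
If neither {\rm(E1)} nor {\rm(E2)} holds, then $G$ has a perfect $P$-tiling.
\end{lemma}

\begin{proof}
Define a graph $L$ on $V(G)$ as follows. Join $x$ and $y$ if $|N(x)\cap N(y)|\ge\gamma n$. If $k$ is even, also join them if at least $n^2/10$ pairs in $N(x)\times N(y)$ are edges of $G$. Since $\delta(G)\ge n/2-1$, the graph $L$ has no independent set of size $3$.

\begin{claim}\label{cl:edge}
If $xy\in E(L)$ and $|Z|\le\gamma n/2$, then $x$ and $y$ have a connector of size $k$ avoiding $Z$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:sat} with $X=\{x,y\}$ and $t=K$ to the relevant edges of $G\setminus Z$. We obtain a canonical graph $G[X;V_1,V_2]$ with $V_1$ completely joined to $V_2$, such that either $V_1\subseteq N(x)\cap N(y)$, or $k$ is even, $V_1\subseteq N(x)$ and $V_2\subseteq N(y)$. By Fact~\ref{fact:path}, each of $x$ and $y$ forms a copy of $P$ with some $k$-set of index vector $(\lceil k/2\rceil,\lfloor k/2\rfloor)$. By canonicity, it does so with every such set.
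\end{proof}

\begin{claim}\label{cl:conn}
If $|Z|\le\gamma n/4$, then $L\setminus Z$ is connected.
\end{claim}

\begin{proof}
Suppose that $V(G)\setminus Z$ is partitioned into nonempty sets $A,B$ with no edge of $L$ between them. For $a\in A$ and $b\in B$, the sets $N(a)$ and $V(G)\setminus N(b)$ differ in at most $2\gamma n+2\le3\gamma n$ vertices. Fix $b_0\in B$, and put $Y:=N(b_0)$ and $X:=V(G)\setminus Y$. Then $|X|,|Y|\ge(1/2-2\gamma)n$ and
\[
|N(a)\triangle X|\le3\gamma n\quad(a\in A),\qquad|N(b)\triangle Y|\le6\gamma n\quad(b\in B).
\]
Let $U\in\{A\cap X,B\cap Y\}$ and $U'\in\{A\cap Y,B\cap X\}$. In each of the four cases, the vertices of one of $U,U'$ have at most $6\gamma n$ neighbors in the other, while the vertices of the other have at most $6\gamma n$ non-neighbors in the first. So $|U||U'|\le6\gamma n(|U|+|U'|)$, and hence $\min\{|U|,|U'|\}\le12\gamma n$. This leaves two possibilities.

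If $|A\cap Y|,|B\cap X|\le12\gamma n$, then $|A\triangle X|,|B\triangle Y|\le25\gamma n$, and (E1) holds. Otherwise $|A\cap X|,|B\cap Y|\le12\gamma n$, and so $|A\triangle Y|\le25\gamma n$. If $k$ is odd, then $A$ witnesses (E2). If $k$ is even, take $a\in A$. Each of the at least $n/3$ vertices in $A\cap N(b_0)$ has at least $n/3$ neighbors in $N(a)$, so $ab_0\in E(L)$. Every case gives a contradiction.
\end{proof}

Now let $x,y$ be distinct vertices and let $|Z|\le\gamma n/4$. By Claim~\ref{cl:conn}, there is an $xy$-path in $L$ whose inner vertices avoid $Z$. A shortest such path has at most three edges, as $L$ has no independent triple. Use Claim~\ref{cl:edge} to choose disjoint connectors for its edges, avoiding $Z$ and the path. Together with the inner vertices of the path, they form a connector for $x$ and $y$. So $G$ is $(\gamma/4,3k+2)$-linked. By Lemma~\ref{lem:abs}, there are a constant $0<\theta<\gamma$ and a set $M$ with $|M|\le\gamma n/4$ such that it suffices to tile all but at most $3\theta n$ vertices of $G':=G\setminus M$. Put $n':=|G'|$, and note that $\delta(G')\ge(1/2-\gamma)n'$.

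If $k$ is even, then every $2$-pattern contains a copy of $P$ with index vector $(k/2+1,k/2)$. So $\mu_P(\rho)=1$ for $\rho=1+k/(k+2)<2$, and Theorem~\ref{thm:almost} gives the required tiling.

If $k$ is odd, we apply Lemma~\ref{lem:round} to $G'$. Given $\omega$ and $J$, put $z_1:=\bar\omega(\theta)$, $z_2:=\bar\omega(1/2-2\gamma)$ and $z_3:=\bar\omega(1/2+2\gamma)$. Each vertex of $U(\theta)$ has at least $\gamma n'$ neighbors in $U(1/2+2\gamma)$. As (E2) fails, $U(1/2-2\gamma)$ spans more than $\eps n^2$ edges. Apply Lemma~\ref{lem:sat} and Fact~\ref{fact:path}(a) to each of these two sets of edges. We obtain copies of $P$ containing no pair from $J$, with average weights at most $(z_1+z_3)/2$ and at most $z_2$, respectively. By~\eqref{eq:int},
\[
\frac{\omega(V(G'))}{n'}\ge\Big(\frac12-2\gamma-\theta\Big)(z_1+z_3)+4\gamma z_2\ge(1-2\theta)\min\Big\{\frac{z_1+z_3}2,z_2\Big\}.
\]
So Lemma~\ref{lem:round} applies with $\mu=1-2\theta$, which gives the required tiling.
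\end{proof}

\subsection{The extremal cases}

\begin{lemma}\label{lem:E1}
If {\rm(E1)} holds, then $G$ has a perfect $P$-tiling.
\end{lemma}

\begin{proof}
Extend $A,B$ to a partition $A^+,B^+$ of $V(G)$ so that each vertex of $A^+$ has at least $n/5$ neighbors in $A$, and each vertex of $B^+$ has at least $n/5$ neighbors in $B$. Any $K$ vertices of $A$ have at least $n/3$ common neighbors in $A$. So Fact~\ref{fact:path} has the following consequence while at most $n/10$ vertices are in use: a vertex with $K$ unused neighbors in $A$ forms a copy of $P$ with $k$ unused vertices of $A$. We call this \emph{covering the vertex from $A$}. The same applies to $B$.

We first observe that it suffices to find
\begin{equation}\label{eq:goal}
\text{at most $r$ disjoint copies of $P$ that leave a multiple of $r$ vertices uncovered in $A^+$.}
\end{equation}
Indeed, we can then cover the remaining vertices of $A^+\setminus A$ from $A$, as there are at most $2\eps n$ of them. The rest of $A$ has size divisible by $r$ and induces an almost complete graph, so it has a perfect $P$-tiling by~\eqref{eq:old}. We treat $B^+$ in the same way.

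Put $K':=K+r^2$, and let $W$ be the set of vertices with at least $K'$ neighbors in each of $A$ and $B$. Let $U$ be empty or the vertex set of a copy of $P$, and let $W'\subseteq W\setminus U$ with $|W'|\le r-1$. We can cover the vertices of $W'$ one at a time, each from $A$ or from $B$ as we please, without using further vertices of $U\cup W'$. Since $k\equiv-1\pmod r$, we achieve~\eqref{eq:goal} whenever
\begin{equation}\label{eq:flex}
r\text{ divides }|A^+\setminus(U\cup W')|+i\quad\text{for some integer }0\le i\le|W'|.
\end{equation}
In particular, we may assume that $|W|\le r-2$.

Put $A^*:=A^+\setminus W$ and $B^*:=B^+\setminus W$. Each vertex of $B^*$ has fewer than $K'$ neighbors in $A$. Suppose that at least $n/10$ vertices of $A$ have a neighbor in $B^*$. After the deletion of any $r^2$ vertices, at least $n/10-r^2K'-r^2\ge K$ of them still do. Among what remains, Fact~\ref{fact:path} then gives a copy of $P$ with one vertex in $B^*$ and $k$ vertices in $A$. Taking at most $r-1$ such copies, we achieve~\eqref{eq:goal}.

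By symmetry, we may therefore assume that there are sets $A_0\subseteq A^*$ and $B_0\subseteq B^*$, each of size at least $n/4$, with no edges between $A_0$ and $B^*$ and none between $B_0$ and $A^*$. The degrees in these sets give
\begin{equation}\label{eq:deg}
d\le|A^*|+|W|-1\qquad\text{and}\qquad d\le|B^*|+|W|-1=n-|A^*|-1.
\end{equation}
Thus the interval $[\,|A^*|,|A^*|+|W|\,]$ contains $[n-d-1,d+1]$. If the former interval contains a multiple of $r$, then~\eqref{eq:flex} holds with $U=\emptyset$ and $W'=W$. When $n/r$ is even, $n/2$ is such a multiple. When $n/r$ and $k$ are odd, $(n+r)/2$ is one.

So suppose that $n/r$ is odd and $k=2m$. Then $[n-d-1,d+1]$ contains all integers strictly between the consecutive multiples $(n-r)/2$ and $(n+r)/2$ of $r$. We are therefore done unless both inequalities in~\eqref{eq:deg} are equalities. In that case $|A^*|=(n-r)/2+1$, $|W|=2m-1$, and $W$ is completely joined to $A_0\cup B_0$.

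Fix $a\in A_0$. Each $b\in B_0$ determines a linear order of $W$, given by the edges $wb$, and a set $\{w\in W:aw<wb\}$. Choose an $m$-set $B_1\subseteq B_0$ on which these data agree. Reversing the order of $E(G)$ preserves monotone paths. So we may assume that there are $w_1,\dots,w_m\in W$ with
\[
aw_i<w_ib\quad\text{and}\quad w_1b<\dots<w_mb\qquad\text{for all $i\in[m]$ and $b\in B_1$}.
\]
For $i=m,m-1,\dots,1$, let $b_i$ be the vertex $b\in B_1\setminus\{b_{i+1},\dots,b_m\}$ for which $w_ib$ is largest. Then $w_{i+1}b_i<w_{i+1}b_{i+1}$ for $i<m$, so $aw_1b_1w_2b_2\dots w_mb_m$ is a copy of $P$. Let $U$ be its vertex set and put $W':=W\setminus U$. Then~\eqref{eq:flex} holds with $i=0$.
\end{proof}

\begin{lemma}\label{lem:E2}
If {\rm(E2)} holds, then $G$ has a perfect $P$-tiling.
\end{lemma}

\begin{proof}
Here $r=2h$ is even and $\delta(G)\ge n/2$. Put $\sigma:=\sqrt\eps$ and $\zeta:=1/(20r)$. Given a bipartition, the \emph{cross neighbors} of a vertex are its neighbors on the other side; we define cross edges and cross non-neighbors similarly.

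Start with a set of exactly $\lceil(1/2-\eps)n\rceil$ vertices spanning at most $\eps n^2$ edges, and its complement. At most $3\eps n^2$ cross edges are missing. Call a vertex \emph{exceptional} if it has more than $\sigma n$ cross non-neighbors; there are at most $6\sigma n$ such vertices. Place each of them on a side where it has at least $n/5$ non-exceptional cross neighbors. Name the sides $A,B$ so that $|A|=n/2+j$, where $0\le j\le7\sigma n$. While $j>0$ and some vertex of $A$ has at least $\zeta n$ neighbors in $A$, move it to $B$, declare it exceptional, and update $j$. At the end:
\begin{itemize}
\item at most $13\sigma n$ vertices are exceptional, and each has at least $\zeta n/2$ cross neighbors;
\item every other vertex has at most $14\sigma n$ cross non-neighbors;
\item $j=0$ or $\Delta(G[A])<\zeta n$.
\end{itemize}

We balance the sides by removing $j$ disjoint copies of $P$, each with $h+1$ vertices in $A$. Suppose that $j>0$, and let $U$ be the set of at most $rj$ vertices used so far. Since $\delta(G[A])\ge n/2-|B|=j$, at most $rj\zeta n/j=n/20$ vertices of $A$ have all their $G[A]$-neighbors in $U$. So there is a set $A'\subseteq A\setminus U$ of at least $n/3$ non-exceptional vertices $v$, each with a neighbor $x_v\in A\setminus U$. Apply Lemma~\ref{lem:sat} to the edges between $A'$ and $B\setminus U$, with $t=K$ and $J=\{vx_v:v\in A'\}$. By Fact~\ref{fact:path}(a), we obtain a monotone path of $2k$ cross edges that has a middle vertex $v\in A'$ and avoids $x_v$. Fact~\ref{fact:path}(b) gives the required copy of $P$.

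Next, cover the remaining exceptional vertices one at a time. Each has $K$ unused non-exceptional cross neighbors, and these have $K$ common unused non-exceptional cross neighbors. So Fact~\ref{fact:path} gives a copy of $P$ that covers the vertex and uses only cross edges. Such a copy has $h$ vertices on each side. We are left with two sides of equal size, which is at least $n/3$ and divisible by $h$.

We finish by adapting the way leftover vertices are attached to canonical cliques in~\cite{APTX}. Fix a multiple $t$ of $h$ with $t\ge K+r^2$, and take $T$ from Fact~\ref{fact:can}(a) with $q=2$; both depend only on $k$. Choose a maximal family of disjoint canonical copies of $K_{t,t}$ between the sides, and call them \emph{blocks}. At most $15T\sigma n$ vertices remain on each side, as otherwise the remaining vertices would span a $K_{T,T}$. In particular, there are at least $n/(4t)$ blocks.

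Split the remaining vertices into groups with $h$ vertices on each side. A group sends all possible cross edges to all but at most $14r\sigma n$ blocks. As $\sigma$ is small, we can greedily assign to the groups distinct blocks with this property. Use Fact~\ref{fact:path} to cover the $r$ vertices of each group one at a time, by cross edges and vertices of its block. What remains of any block is a canonical $K_{t',t'}$ with $t'\ge K$ and with $2t'$ divisible by $r$. Cut its monotone Hamilton path into copies of $P$.
\end{proof}

Lemmas~\ref{lem:nonext},~\ref{lem:E1} and~\ref{lem:E2} show that $f(n,P)\le d$. This completes the proof of Theorem~\ref{thm:path}.\qed

\section{Concluding remarks}\label{sec:conc}

The difference between $f(n,F)$ and $(1-1/\chi^*(F))n$ is bounded for monotone paths, while for other tiles it can exceed $n^{1-\eps}$. All our examples of the second kind have $\chi^*(F)\ge2$.

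\begin{question}
For which tileable $F$ is $f(n,F)=(1-1/\chi^*(F))n+O(1)$? Does this hold whenever $\chi^*(F)<2$?
\end{question}

Our procedure for computing $\chi^*(F)$ runs through all patterns with a given number of parts, and we make no claim about its efficiency. It would be useful to have a more direct description for natural classes of tiles, such as the tileable orderings of paths. Theorem~\ref{thm:values} shows that $\chi^*$ is unbounded already for connected bipartite tiles.

\end{document}
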